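\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\QB}{\mathcal{Q}^{\mathrm{B}}}
\newcommand{\QF}{\mathcal{Q}^{\mathrm{FJ}}}
\newcommand{\DB}{\mathcal{D}^{\mathrm{B}}}
\newcommand{\DF}{\mathcal{D}^{\mathrm{FJ}}}
\newcommand{\lB}{\ell_0^{\mathrm{B}}}
\newcommand{\lF}{\ell_0^{\mathrm{FJ}}}
\newcommand{\e}{\epsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the descent theorem]{A short proof of the descent theorem for unipotent cuspidal representations of finite classical groups}
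\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Wang determined the first Bessel and Fourier-Jacobi descents of the unipotent cuspidal representations of finite orthogonal and symplectic groups. We give a short proof of their theorem. A rank one computation in the Weil representation shows that theta lifting interchanges the two kinds of descent, and the theorem follows by induction along the chains of theta lifts that label these representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Branching problems ask how an irreducible representation of a group decomposes under a subgroup. For classical groups over local fields, the Gan-Gross-Prasad conjecture \cite{GGP} addresses this question through Bessel and Fourier-Jacobi models. These models come in a family indexed by a depth $\ell$, and the descent problem asks for the deepest one that does not vanish on a given representation (see \cite{JZ}).

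Over a finite field, Liu and Wang \cite{LW2} solved this problem for the unipotent cuspidal representations of orthogonal and symplectic groups. They first pass to a corank one problem, using parabolic induction and Bernstein-Zelevinsky derivatives. They then exclude the unwanted constituents by a see-saw induction over Harish-Chandra series, which needs the conservation relation and Pan's results on the first occurrence of arbitrary cuspidal representations. A second see-saw induction gives the remaining multiplicity. Wang \cite{W1} later obtained branching laws for more general representations, and these supply the descents in recent work on wavefront sets \cite{W2}.

We give a direct proof of the theorem of Liu and Wang. We compute each descent as a whole, so nothing has to be known about the other representations of the smaller group. The only computation is Lemma \ref{mixed}, which describes how the stabilizer of one isotropic vector acts on the Weil representation. Iterating it shows that a descent of a theta lift is the theta lift of a descent (Theorem \ref{transfer}). Each representation in question is the theta lift of a smaller one, so its descent can be read off by induction.

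The principle behind Theorem \ref{transfer} is well known. For automorphic forms it appears in the work of Ginzburg, Rallis and Soudry \cite{GRS}. Over local fields, Jacquet modules of this kind were computed by Mao and Rallis \cite{MR}, and for general nilpotent orbits by Gomez and Zhu \cite{GZ}. Finite field versions of the result of Gomez and Zhu are used in \cite{PW, W2} to carry wavefront sets from one group to another. We prove the case we need from scratch, taking Jacquet modules one row at a time in the manner of Bernstein and Zelevinsky \cite{BZ}. Our contribution is this short derivation, together with the observation that it suffices for the descent theorem.

Throughout, $q$ is odd and representations are complex and finite dimensional. As in \cite{LW2}, we suppose $q$ large enough for the main theorem of \cite{S} to hold. This matters only for Theorem \ref{labels}, which we quote to define the labels. Fix a nontrivial additive character $\psi$ of $\Fq$. For $a\in\Fq^\times$, put $\psi_a(x)=\psi(ax)$ and let $\e_a\in\{\pm\}$ be the square class of $a$. Put $\e(k)=(-1)^k$.

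A \emph{space} $U$ is a finite dimensional $\Fq$-vector space with a nondegenerate form $(\,,)$ which is symmetric (an orthogonal space) or alternating (a symplectic space). Its isometry group is $G(U)$, and $G(U)_u$ is the stabilizer of a vector $u$. The isometry group of a nondegenerate subspace is embedded in $G(U)$ by letting it act trivially on the orthogonal complement. If $U$ has Witt index $r$, we fix orthogonal splittings
\[
U_0=U,\qquad U_{i-1}=\langle e_i,e_i'\rangle\oplus U_i\qquad (1\le i\le r),
\]
with $e_i,e_i'$ isotropic and $(e_i,e_i')=1$. Then $P_i:=G(U_{i-1})_{e_i}=N_i\rtimes G(U_i)$, where $N_i$ consists of the maps
\[
n(y,z):\quad e_i\mapsto e_i,\qquad u\mapsto u-(u,y)e_i\quad (u\in U_i),\qquad e_i'\mapsto e_i'+y+ze_i.
\]
Here $y\in U_i$. The scalar $z$ is arbitrary if $U$ is symplectic, and equals $-(y,y)/2$ if $U$ is orthogonal. For a representation $M$ of $P_i$ and $v\in U_i$, the eigenspace
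\[
M[v]=\{m\in M:\ n(y,z)m=\psi((y,v))\,m\ \text{ for all } n(y,z)\in N_i\}
\]
is a representation of $G(U_i)_v$. For a representation $\pi$ of $G(U)$ and $v\in U_i$, define a representation $\CJ_i(\pi,v)$ of $G(U_i)_v$ recursively by
\[
\CJ_0(\pi,v)=\pi|_{G(U)_v},\qquad \CJ_i(\pi,v)=\CJ_{i-1}(\pi,e_i)[v].
\]
This is a twisted Jacquet module for $N_1\cdots N_i$, the unipotent radical of the stabilizer of the flag $\langle e_1\rangle\subset\cdots\subset\langle e_1,\dots,e_i\rangle$.

\subsection{Bessel descent}

Let $V$ be an orthogonal space of dimension $n$. Put $Q(v)=(v,v)$, and let $\disc V\in\{\pm\}$ be the square class of $(-1)^{n(n-1)/2}\det V$. We write $\Or(V)=\Or_n^\e$ when $\disc V=\e$. For an anisotropic vector $v\in V_\ell$, let $v^\perp$ be its orthogonal complement in $V_\ell$. Since $\disc V_\ell=\disc V$, we have
\begin{equation}\label{disc}
\disc v^\perp=\e_{-1}^{\,n-1}\,\e_{Q(v)}\,\disc V .
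\end{equation}
The $\ell$-th \emph{Bessel quotient} of a representation $\pi$ of $\Or(V)$ is the representation
\[
\QB_{\ell,v}(\pi)=\CJ_\ell(\pi,v)
\]
of $\Or(v^\perp)$. The largest $\ell$ for which it is nonzero for some anisotropic $v$ is denoted by $\lB(\pi)$. At that depth we call it the \emph{Bessel descent} and write $\DB_{\ell,v}(\pi)$. The same definitions apply to $\SO(V)$. If $\sgn$ is the determinant character, then
\begin{equation}\label{sgn}
\QB_{\ell,v}(\pi\otimes\sgn)=\QB_{\ell,v}(\pi)\otimes\sgn .
\end{equation}

\subsection{Fourier-Jacobi descent}

Let $W$ be a symplectic space. Its Heisenberg group is $\mathcal H(W)=W\times\Fq$, with product
\[
(u,t)(u',t')=(u+u',\,t+t'+\tfrac12(u,u')).
\]
Let $\omega_{\psi_a}$ be the Weil representation of $\mathcal H(W)\rtimes\Sp(W)$ attached to $\psi_a$ \cite{Ger}. For $\ell\ge1$, the map $n(y,z)\mapsto(y,z/2)$ identifies $N_\ell$ with $\mathcal H(W_\ell)$, so we may regard the Weil representation of $W_\ell$ as a representation of $P_\ell$. The $\ell$-th \emph{Fourier-Jacobi quotient} of a representation $\pi$ of $\Sp(W)$ is the representation
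\[
\QF_{\ell,\psi_a}(\pi)=\Hom_{N_\ell}\bigl(\omega_{\psi_a},\,\CJ_{\ell-1}(\pi,e_\ell)\bigr)
\]
of $\Sp(W_\ell)$. For $\ell=0$ it is $\pi\otimes\overline{\omega_{\psi_a}}$. The largest $\ell$ for which it is nonzero for some $a$ is denoted by $\lF(\pi)$. At that depth we call it the \emph{Fourier-Jacobi descent} and write $\DF_{\ell,\psi_a}(\pi)$.

Both kinds of quotient agree with those of \cite{LW2}. Indeed, for a finite group eigenspaces are the same as twisted coinvariants. The generic characters used there differ from ours at most by signs, and these are removed by conjugating with an isometry that multiplies each pair $e_i,e_i'$ by $\pm1$.

\subsection{Cuspidal unipotent and $\theta$-representations}\label{reps}

Lusztig \cite{L} showed that each of $\Sp_{2k(k+1)}$, $\SO^{\e(k)}_{2k^2}$ and $\SO^\e_{2k(k+1)+1}$ has exactly one irreducible unipotent cuspidal representation. In the orthogonal cases it has two extensions to the full orthogonal group, which differ by $\sgn$. By \cite{LW1}, the group $\Sp_{2k^2}$, $k\ge1$, has exactly two irreducible cuspidal $\theta$-representations. (These are constituents of Deligne-Lusztig characters attached to certain quadratic characters of tori.) We use the following names.
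\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{group}&\text{here}&\text{in \cite{LW2}}\\ \hline
\Sp_{2k(k+1)}&\pi_k&\pi_{\Sp_{2k(k+1)}}\\
\Or^{\e(k)}_{2k^2}&\lambda_k^\pm&\pi^\pm_{\Or^{\e(k)}_{2k^2}}\\
\Or^\e_{2k(k+1)+1}&\mu^\pm_{k,\e}&\pi^\pm_{\Or^\e_{2k(k+1)+1}}\\
\Sp_{2k^2}&\pi^\theta_{k,+},\ \pi^\theta_{k,-}&\pi^\theta_{k,\alpha},\ \pi^\theta_{k,\beta}
\end{array}
\]
The labels are those of \cite{LW2}. The element $-1$ acts on $\mu^\eta_{k,\e}$ by the scalar $\eta$. The representation $\lambda_1^+$ is trivial and $\lambda_1^-=\sgn$. The signs in $\lambda_k^\pm$, $k\geq2$, and in $\pi^\theta_{k,\pm}$ are defined by the theta correspondence, as recalled in Theorem \ref{labels}. We let $\pi_0$ and $\lambda_0^\pm$ all denote the trivial representation of the trivial group.

\subsection{Main result}

We prove the following theorem, which is \cite[Theorem 1.1]{LW2}.

\begin{theorem}\label{main}
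Let $k\ge1$ and $\eta\in\{\pm\}$.

(i) For $\e\in\{\pm\}$ we have $\lB(\mu^\eta_{k,\e})=k$, and for anisotropic $v$,
\[
\DB_{k,v}(\mu^\eta_{k,\e})\cong
\begin{cases}
\lambda_k^{\eta\,\e(k)}&\text{if }\e_{Q(v)}=\e\cdot\e(k),\\
0&\text{otherwise.}
\end{cases}
\]

(ii) We have $\lB(\lambda_k^\eta)=k-1$, and for anisotropic $v$,
\[
\DB_{k-1,v}(\lambda^\eta_k)\cong\mu_{k-1,\e}^{\eta\,\e(k-1)},\qquad\text{where }\e=\e_{-1}\,\e(k)\,\e_{Q(v)}.
\]

(iii) We have $\lF(\pi_k)=k$, and for $a\in\Fq^\times$,
\[
\DF_{k,\psi_a}(\pi_k)\cong\pi^\theta_{k,\e},\qquad\text{where }\e=\e_{-1}\,\e(k)\,\e_a .
\]
\end{theorem}

The two characters $\psi$ and $\psi'$ of \cite{LW2} correspond to $a=1$ and to a nonsquare $a$. For $k=0$, parts (i) and (iii) concern the groups $\Or_1$ and $\Sp_0$ and hold trivially. Restricting to special orthogonal groups gives the following.

\begin{corollary}
Parts (i) and (ii) of Theorem \ref{main} hold for the unipotent cuspidal representations of $\SO^\e_{2k(k+1)+1}$ and $\SO^{\e(k)}_{2k^2}$, with the superscripts of $\lambda$ and $\mu$ omitted.
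\end{corollary}

Section \ref{sec2} contains the rank one computation. Section \ref{sec3} records the theta lifts among the representations of \S\ref{reps}. Section \ref{sec4} computes the descents of an arbitrary theta lift, and Section \ref{sec5} deduces Theorem \ref{main}.

\section{Theta correspondence and the mixed model}\label{sec2}

Let $\mathbb W$ be a symplectic space and $\omega=\omega_\psi$ its Weil representation. Write $\rho(u)$ for the action of $(u,0)\in\mathcal H(\mathbb W)$, so that
\[
\rho(u)\rho(u')=\psi(\tfrac12(u,u'))\,\rho(u+u'),\qquad g\rho(u)g^{-1}=\rho(gu)\quad(g\in\Sp(\mathbb W)).
\]
We use three standard facts (see \cite[\S2]{Ger} and \cite[Chap.~2]{MVW}).
\begin{itemize}
\item[(W1)] The restriction of $\omega$ to $\mathcal H(\mathbb W)$ is the unique irreducible representation with central character $\psi$.
\item[(W2)] The Weil representation of an orthogonal direct sum restricts to the tensor product of those of the summands. Multiplying the form by $a$ has the same effect as replacing $\psi$ by $\psi_a$.
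\item[(W3)] If $L\subset\mathbb W$ is totally isotropic, the space $\omega^L$ of vectors fixed by $\rho(L)$ is the Weil representation of $L^\perp/L$. An element $g$ stabilizing $L$ acts on it by $\e_{\det(g|L)}$ times the action of its image in $\Sp(L^\perp/L)$.
\end{itemize}

Let $U$ and $U'$ be spaces, one orthogonal and the other symplectic of dimension $2n$. Give $U\otimes U'$ the product form. Let $\omega_{U,U'}$ be its Weil representation, pulled back to $\mathcal H(U\otimes U')\rtimes(G(U)\times G(U'))$ and twisted by the character $g\mapsto\e_{\det g}^{\,n}$ of the orthogonal group. This normalization is the one used in \cite{MQZ}. We identify $\omega_{U,U'}$ with $\omega_{U',U}$ by interchanging the tensor factors. The \emph{theta lift} of a representation $\sigma$ of $G(U')$ is the representation
\[
\Theta_U(\sigma)=\Hom_{G(U')}(\sigma,\omega_{U,U'})
\]
of $G(U)$.

Suppose that $U$ has positive Witt index, and put $e=e_1$. For $w\in U'$ let
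\begin{equation}\label{fibre}
\omega_{U,U'}(e,w)=\{\xi\in\omega_{U,U'}:\ \rho(e\otimes x)\xi=\psi((x,w))\,\xi\ \text{ for all }x\in U'\}.
\end{equation}
The operators $\rho(e\otimes x)$ form a representation of the abelian group $U'$ and commute with $P_1$. Hence
\begin{equation}\label{decomp}
\omega_{U,U'}=\bigoplus_{w\in U'}\omega_{U,U'}(e,w),
\end{equation}
where each summand is stable under $P_1$, and $g\in G(U')$ carries the summand at $w$ to the summand at $gw$. The next lemma is the usual mixed model in rank one.

\begin{lemma}\label{mixed}
There is an isomorphism $\omega_{U,U'}(e,w)\cong\omega_{U_1,U'}$ of representations of $G(U_1)\times G(U')_w$ under which $n(y,z)\in N_1$ acts by
\[
\psi\bigl(\tfrac12 z\,(w,w)\bigr)\,\rho(y\otimes w).
\]
\end{lemma}

\begin{proof}
Put $\omega=\omega_{U,U'}$, $L=e\otimes U'$ and $t=e_1'\otimes w$. Then $L^\perp/L=U_1\otimes U'$, and (W3) gives $\omega^L\cong\omega_{U_1,U'}$. The determinant character in (W3) appears only when $U$ is symplectic, and then it changes the exponent of our twist from $n$ to $n-1$, as required.

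Since $(e\otimes x,t)=(x,w)$, the operator $\rho(t)$ maps $\omega^L$ isomorphically onto $\omega(e,w)$. It commutes with $G(U_1)\times G(U')_w$, which fixes $t$. The element $g=n(y,z)$ acts trivially on $L$ and on $L^\perp/L$, hence on $\omega^L$. So for $\xi\in\omega^L$,
\[
g\,\rho(t)\xi=\rho(gt)\xi=\psi\bigl(\tfrac12(gt,t)\bigr)\,\rho(t)\,\rho(gt-t)\xi .
\]
Finally, $gt-t\equiv y\otimes w \pmod L$ and $(gt,t)=z\,(w,w)$.
\end{proof}

\begin{corollary}\label{swap}
(i) If $f\in U'$ is nonzero and isotropic, and $v\in U_1$, then
\[
\omega_{U,U'}(e,f)[v]\cong\omega_{U',U_1}(f,v)
\]
as representations of $G(U_1)_v\times G(U')_f$.

(ii) If $w\in U'$ is zero or anisotropic, then $\omega_{U,U'}(e,w)[v]=0$ for all nonzero $v\in U_1$.

(iii) If $(w,w)=a\ne0$, so that $U$ is symplectic, then
\[
\omega_{U,U'}(e,w)\cong\omega_{\psi_a}\otimes\omega_{U_1,w^\perp}
\]
as representations of $P_1\times\Or(w^\perp)$, with $N_1$ acting trivially on the second factor.
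\end{corollary}

\begin{proof}
(i) By Lemma \ref{mixed}, the left side consists of the $\xi\in\omega_{U_1,U'}$ with $\rho(y\otimes f)\xi=\psi((y,v))\xi$ for all $y\in U_1$. By \eqref{fibre}, so does the right side.

(ii) If $w=0$, then $N_1$ acts trivially. If $w$ is anisotropic, then $U$ is symplectic and the elements $n(0,z)$ act by a nontrivial character.

(iii) Apply (W2) to $U_1\otimes U'=(U_1\otimes w)\oplus(U_1\otimes w^\perp)$. The first summand is $U_1$ with its form multiplied by $a$, and Lemma \ref{mixed} shows that $N_1$ acts through its Heisenberg group.
\end{proof}

\section{First occurrence of the cuspidal representations}\label{sec3}

Write $\pi\leftrightarrow\sigma$ when each of $\pi$ and $\sigma$ is the full theta lift of the other. The representations of \S\ref{reps} form the following chains.

\begin{proposition}\label{chains}
For $\e\in\{\pm\}$,
\begin{align}
\lambda_k^-\ \leftrightarrow\ &\ \pi_k\ \leftrightarrow\ \lambda_{k+1}^+&&(k\ge0),\label{even}\\
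\mu_{k-1,\e}^{\e(k)}\ \leftrightarrow\ &\ \pi^\theta_{k,\e}\ \leftrightarrow\ \mu_{k,-\e}^{\e(k)}&&(k\ge1).\label{odd}
\end{align}
\end{proposition}

This is a restatement of two known results. The first is part of the standard theorem on the first occurrence of a cuspidal representation. The second defines the labels in Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem 2.2]{AM}; see also \cite[Chap.~3, \S IV]{MVW}}]\label{first}
Let $\sigma$ be an irreducible cuspidal representation of $G(U')$. If $\Theta_U(\sigma)$ has a cuspidal constituent, then it is irreducible.
\end{theorem}

\begin{theorem}\label{labels}
Let $k\ge1$ and $\e\in\{\pm\}$.

(i) \textup{\cite[Theorem 5.2]{AM}} The theta lift of $\pi_k$ to $\Or^{\e(k)}_{2k^2}$ is $\lambda_k^-$, and its theta lift to $\Or^{\e(k+1)}_{2(k+1)^2}$ is $\lambda_{k+1}^+$.

(ii) \textup{\cite[Theorem 3.12]{LW1}} The theta lifts of $\pi^\theta_{k,\e}$ to $\Or^\e_{2k(k-1)+1}$ and to $\Or^{-\e}_{2k(k+1)+1}$ are irreducible, unipotent and cuspidal.
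\end{theorem}

Our twist of the Weil representation is a power of $\sgn$, so it affects neither Theorem \ref{first} nor Theorem \ref{labels}\,(ii). It is trivial in Theorem \ref{labels}\,(i), because $k(k+1)$ is even. The superscripts in \eqref{odd} can depend on the twist, so we compute them instead of quoting them.

\begin{proof}[Proof of Proposition \ref{chains}]
The case $k=0$ of \eqref{even} is trivial. Theorems \ref{first} and \ref{labels} give everything else except the superscripts in \eqref{odd}.

If $V$ is orthogonal of odd dimension and $W$ is symplectic of dimension $2n$, then $(-1,-1)$ acts on $\omega_{V,W}$ by the scalar $\e_{-1}^{\,n}$, which does not depend on $V$. So the two lifts of $\pi^\theta_{k,\e}$ have the same superscript, say $c(k,\e)$.

By Lemma \ref{mixed} with $w=0$, the $N_1$-fixed vectors of $\omega_{W,V}$ contain $\omega_{W_1,V}$. Hence, once a representation of $\Or(V)$ has a nonzero lift to some symplectic group, its lifts to all larger ones are nonzero and not cuspidal. The trivial representation $\mu^+_{0,\e}$ lifts to $\Sp_0$, so its lift to $\Sp_2$ is not $\pi^\theta_{1,\e}$. Thus $c(1,\e)=-$. Likewise $\mu_{k,\e}^{c(k,-\e)}$ lifts to $\Sp_{2k^2}$, so its lift to $\Sp_{2(k+1)^2}$ is not $\pi^\theta_{k+1,\e}$. Thus $c(k+1,\e)=-c(k,-\e)$, and $c(k,\e)=\e(k)$ by induction.
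\end{proof}

\section{Descents of theta lifts}\label{sec4}

The results of this section hold for all odd $q$ and need no cuspidality assumption.

\begin{theorem}\label{transfer}
Let $V$ be an orthogonal space and $W$ a symplectic space. Let $\ell\ge1$ and $a\in\Fq^\times$.

(i) If $\sigma$ is a representation of $\Sp(W)$ and $v\in V_\ell$ has $Q(v)=a$, then
\[
\QB_{\ell,v}\bigl(\Theta_V(\sigma)\bigr)\cong\Theta_{v^\perp}\bigl(\QF_{\ell,\psi_a}(\sigma)\bigr),
\]
where the right side means zero if $2\ell>\dim W$.

(ii) If $\sigma$ is a representation of $\Or(V)$ and $2\ell\le\dim W$, then
\[
\QF_{\ell,\psi_a}\bigl(\Theta_W(\sigma)\bigr)\cong\Theta_{W_\ell}\bigl(\QB_{\ell-1,v}(\sigma)\bigr),
\]
where $v\in V_{\ell-1}$ is any vector with $Q(v)=a$. The right side means zero if $V_{\ell-1}$ is not defined or has no such vector.
\end{theorem}

Both parts come from one induction, which does not distinguish the orthogonal space from the symplectic one. Let $U,U'$ be as in Section \ref{sec2}. We keep the notation $e_i,U_i,P_i,N_i$ for $U$, and write $f_i,U_i',P_i',N_i'$ for the corresponding objects of $U'$. An expression involving $f_i$ or $U_i'$ means zero if $i$ exceeds the Witt index of $U'$.

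\begin{proposition}\label{ladder}
Let $\sigma$ be a representation of $G(U')$ and put $\pi=\Theta_U(\sigma)$. Let $\ell\geq1$ be at most the Witt index of $U$. Then, as representations of $P_\ell$,
\[
\CJ_{\ell-1}(\pi,e_\ell)\cong\bigoplus_w\Hom_{G(U'_{\ell-1})_w}\bigl(\CJ_{\ell-1}(\sigma,w),\ \omega_{U_{\ell-1},U'_{\ell-1}}(e_\ell,w)\bigr),
\tag{$\mathrm A_\ell$}
\]
where $w$ runs over representatives of the $G(U'_{\ell-1})$-orbits in $U'_{\ell-1}$. For nonzero $v\in U_\ell$, as representations of $G(U_\ell)_v$,
\[
\CJ_\ell(\pi,v)\cong\Hom_{P'_\ell}\bigl(\CJ_{\ell-1}(\sigma,f_\ell),\ \omega_{U'_{\ell-1},U_\ell}(f_\ell,v)\bigr).
\tag{$\mathrm B_\ell$}
\]
\end{proposition}

\begin{proof}
We use Frobenius reciprocity in the following form. If a finite group $K$ acts on $M=\bigoplus_{w\in X}M_w$ and permutes the summands according to an action on $X$, then
\begin{equation}\label{frob}
\Hom_K(\tau,M)\cong\bigoplus_{w\in K\backslash X}\Hom_{K_w}(\tau,M_w).
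\end{equation}
Applied to \eqref{decomp} with $K=G(U')$, this gives $(\mathrm A_1)$.

$(\mathrm A_\ell)\Rightarrow(\mathrm B_\ell)$. Take the eigenspace $[v]$ on both sides of $(\mathrm A_\ell)$. On the right, $N_\ell$ acts only through the second argument of $\Hom$. By Corollary \ref{swap}\,(ii), only nonzero isotropic vectors $w$ contribute. If there are any, they form the single orbit of $f_\ell$ by Witt's theorem, and the stabilizer of $f_\ell$ is $P_\ell'$. Corollary \ref{swap}\,(i) turns the term $w=f_\ell$ into the right side of $(\mathrm B_\ell)$.

$(\mathrm B_\ell)\Rightarrow(\mathrm A_{\ell+1})$. We may assume that $f_\ell$ is defined, since otherwise both formulas assert that the left side is zero. Take $v=e_{\ell+1}$ in $(\mathrm B_\ell)$, and put
\[
\tau=\CJ_{\ell-1}(\sigma,f_\ell),\qquad M=\omega_{U'_{\ell-1},U_\ell}(f_\ell,e_{\ell+1}).
\]
We now use Section \ref{sec2} with the roles of the two spaces exchanged. As $e_{\ell+1}$ is isotropic, Lemma \ref{mixed} shows that $N'_\ell$ acts on $M$ through its abelian quotient $U'_\ell$. Hence $M=\bigoplus_{w\in U'_\ell}M[w]$. The group $P'_\ell$ permutes these summands, and the stabilizer of $w$ is $N'_\ell\rtimes G(U'_\ell)_w$. An $N_\ell'$-map $\tau\to M[w]$ is the same as a linear map $\tau[w]\to M[w]$, so \eqref{frob} gives
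\[
\Hom_{P'_\ell}(\tau,M)\cong\bigoplus_{w\in G(U_\ell')\backslash U_\ell'}\Hom_{G(U'_\ell)_w}\bigl(\tau[w],M[w]\bigr).
\]
Here $\tau[w]=\CJ_\ell(\sigma,w)$ by definition, and $M[w]\cong\omega_{U_\ell,U'_\ell}(e_{\ell+1},w)$ by Corollary \ref{swap}\,(i). All these isomorphisms commute with $P_{\ell+1}$, so we obtain $(\mathrm A_{\ell+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
(i) Take $U=V$ and $U'=W$. If $2\ell>\dim W$, then $(\mathrm B_\ell)$ gives zero. Otherwise $(\mathrm B_\ell)$ and Corollary \ref{swap}\,(iii) give
\[
\QB_{\ell,v}(\Theta_V(\sigma))\cong\Hom_{P'_\ell}\bigl(\CJ_{\ell-1}(\sigma,f_\ell),\ \omega_{\psi_a}\otimes\omega_{W_\ell,v^\perp}\bigr).
\]
By (W1), the part of $\CJ_{\ell-1}(\sigma,f_\ell)$ on which the elements $n(0,z)\in N'_\ell$ act by $\psi_a(z/2)$ is $\omega_{\psi_a}\otimes\QF_{\ell,\psi_a}(\sigma)$. By Schur's lemma for $N_\ell'$, the right side is therefore
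\[
\Hom_{\Sp(W_\ell)}\bigl(\QF_{\ell,\psi_a}(\sigma),\,\omega_{W_\ell,v^\perp}\bigr)=\Theta_{v^\perp}\bigl(\QF_{\ell,\psi_a}(\sigma)\bigr).
\]

(ii) Take $U=W$ and $U'=V$, and apply $\Hom_{N_\ell}(\omega_{\psi_a},-)$ to $(\mathrm A_\ell)$. By Lemma \ref{mixed}, $n(0,z)$ acts on the summand at $w$ by $\psi(zQ(w)/2)$. So only vectors with $Q(w)=a$ contribute. If there are any, they form the single orbit of $v$ by Witt's theorem. By Corollary \ref{swap}\,(iii) and Schur's lemma, the contribution of $v$ is
\[
\Hom_{\Or(v^\perp)}\bigl(\CJ_{\ell-1}(\sigma,v),\,\omega_{W_\ell,v^\perp}\bigr)=\Theta_{W_\ell}\bigl(\QB_{\ell-1,v}(\sigma)\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Write (i)$_k$, (ii)$_k$, (iii)$_k$ for the three parts of Theorem \ref{main}. We prove them by induction along the chains \eqref{even} and \eqref{odd}. By Theorem \ref{transfer}, a nonzero theta lift satisfies
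\[
\lB(\Theta_V(\sigma))\le\lF(\sigma),\qquad \lF(\Theta_W(\sigma))\le\lB(\sigma)+1 .
\]
In each step below, these inequalities give the vanishing of all deeper quotients, so we only compute the quotient at the asserted depth. By \eqref{sgn}, one value of $\eta$ suffices in (i)$_k$ and in (ii)$_k$. Recall also that an orthogonal space of dimension at least $2$ represents every $a\in\Fq^\times$.

\subsection{The even orthogonal and symplectic cases}

The group $\Or_2^-$ has Witt index $0$, and its characters $\lambda_1^\pm$ restrict to the characters $\mu_{0,\e}^\pm$ of $\Or(v^\perp)$, where $\e$ is given by \eqref{disc}. This is (ii)$_1$. Now let $k\geq1$ and $a\in\Fq^\times$, and put $\e=\e_{-1}\,\e(k)\,\e_a$.

\smallskip
(ii)$_k\Rightarrow$ (iii)$_k$. By \eqref{even}, $\pi_k=\Theta_W(\lambda_k^-)$, with $\dim V=2k^2$ and $\dim W=2k(k+1)$. Since $\dim V_{k-1}\ge2$, there is $v\in V_{k-1}$ with $Q(v)=a$. As $\dim W_k=2k^2$, Theorem \ref{transfer}\,(ii), (ii)$_k$ and \eqref{odd} give
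\[
\QF_{k,\psi_a}(\pi_k)\cong\Theta_{W_k}\bigl(\QB_{k-1,v}(\lambda_k^-)\bigr)\cong\Theta_{W_k}\bigl(\mu_{k-1,\e}^{\e(k)}\bigr)\cong\pi^\theta_{k,\e}.
\]

(iii)$_k\Rightarrow$ (ii)$_{k+1}$. By \eqref{even}, $\lambda_{k+1}^+=\Theta_V(\pi_k)$, now with $\dim V=2(k+1)^2$. Let $v\in V_k$ have $Q(v)=a$. Then $v^\perp$ has dimension $2k(k+1)+1$, and its discriminant is $\e_{-1}\,\e(k+1)\,\e_a=-\e$ by \eqref{disc}. Theorem \ref{transfer}\,(i), (iii)$_k$ and \eqref{odd} give
\[
\QB_{k,v}(\lambda_{k+1}^+)\cong\Theta_{v^\perp}\bigl(\QF_{k,\psi_a}(\pi_k)\bigr)\cong\Theta_{v^\perp}\bigl(\pi^\theta_{k,\e}\bigr)\cong\mu_{k,-\e}^{\e(k)},
\]
which is (ii)$_{k+1}$ for $\eta=+$.

\subsection{The odd orthogonal case}

Here the induction passes through the descent of the $\theta$-representations. For $k\ge1$ and $\e\in\{\pm\}$, the intermediate statement is
\[
\text{(iv)}_k\qquad \lF(\pi^\theta_{k,\e})=k,\qquad
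\QF_{k,\psi_a}(\pi^\theta_{k,\e})\cong
\begin{cases}
\pi_{k-1}&\text{if }\e_a=\e\cdot\e(k-1),\\
0&\text{otherwise.}
\end{cases}
\]
The initial statement (i)$_0$ holds because every nonzero vector $v$ of a line of discriminant $\e$ has $\e_{Q(v)}=\e$ and $v^\perp=0$.

\smallskip
(i)$_{k-1}\Rightarrow$ (iv)$_k$. By \eqref{odd}, $\pi^\theta_{k,\e}=\Theta_W(\mu^{\e(k)}_{k-1,\e})$, with $\dim V=2k(k-1)+1$ and $\dim W=2k^2$. If $\e_a\ne\e\cdot\e(k-1)$, then Theorem \ref{transfer}\,(ii) and (i)$_{k-1}$ give $\QF_{k,\psi_a}(\pi^\theta_{k,\e})=0$. Otherwise there is $v\in V_{k-1}$ with $Q(v)=a$, because $V_{k-1}$ is a line of discriminant $\e$ if $k=1$, and has dimension at least $3$ if $k>1$. As $\dim W_k=2k(k-1)$, the same two results and \eqref{even} give
\[
\QF_{k,\psi_a}(\pi^\theta_{k,\e})\cong\Theta_{W_k}\bigl(\QB_{k-1,v}(\mu^{\e(k)}_{k-1,\e})\bigr)\cong\Theta_{W_k}(\lambda_{k-1}^-)\cong\pi_{k-1}.
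\]

(iv)$_k\Rightarrow$ (i)$_k$. By \eqref{odd}, $\mu_{k,\e}^{\e(k)}=\Theta_V(\pi^\theta_{k,-\e})$, now with $\dim V=2k(k+1)+1$ and $\disc V=\e$. Let $v\in V_k$ have $Q(v)=a\neq0$. Theorem \ref{transfer}\,(i) gives
\[
\QB_{k,v}\bigl(\mu_{k,\e}^{\e(k)}\bigr)\cong\Theta_{v^\perp}\bigl(\QF_{k,\psi_a}(\pi^\theta_{k,-\e})\bigr).
\]
By (iv)$_k$, this vanishes unless $\e_a=-\e\cdot\e(k-1)=\e\cdot\e(k)$. In that case $v^\perp$ has dimension $2k^2$, and its discriminant is $\e(k)$ by \eqref{disc}. The right side is then $\Theta_{v^\perp}(\pi_{k-1})\cong\lambda_k^+$ by \eqref{even}. This is (i)$_k$ for $\eta=\e(k)$, and Theorem \ref{main} is proved.\qed

\end{document}
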